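\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tL}{\tilde{\Lambda}}

\begin{document}

\title[A variational proof of the stability conjecture]{A variational proof of the stability conjecture for compact manifolds without conjugate points with quasi-convex universal covering and divergent rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Geodesic flow, conjugate points, structural stability, displacement function, Anosov flow}

\begin{abstract}
Consider a closed manifold without conjugate points whose universal covering is quasi-convex and has divergent geodesic rays. Potrie and Ruggiero proved that its geodesic flow is $C^2$-structurally stable from Ma\~n\'e's viewpoint exactly when it is Anosov. We give a short proof, in which periodic orbits are found by minimizing a displacement function on a disk. It needs no invariant foliations, local product structure, fixed point theory or Franks' lemma.
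\end{abstract}

\maketitle

\section{Introduction}

The stability conjecture for geodesic flows predicts that a structurally stable geodesic flow on a closed manifold is Anosov. The opposite implication is Anosov's theorem \cite{An}. Perturbations are measured in the $C^2$ topology on metrics, so they are $C^1$-small for the vector field. If only conformal perturbations are allowed, one speaks of stability \emph{from Ma\~n\'e's viewpoint} (Definition \ref{stable}).

Ma\~n\'e's solution of the problem for diffeomorphisms \cite{Ma} suggests two steps: show that the closure $\Lambda$ of the set of periodic orbits is hyperbolic, and show that $\Lambda$ contains every nonwandering point. The second step normally uses a closing lemma. On surfaces the conjecture was proved by Contreras and Mazzucchelli \cite{CM}, and a smooth closing lemma has recently been obtained by Liu and Ures \cite{LU}. As far as we know, both questions are open in higher dimensions. In the absence of conjugate points, global geometry can take the place of the closing lemma. The purpose of this article is to give a simple proof of the following result.

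\begin{theorem}[Potrie--Ruggiero \cite{PR}]\label{main}
Let $(M,g)$ be a closed connected $C^\infty$ Riemannian manifold of dimension $n\geq 2$ without conjugate points. Assume that its universal covering is quasi-convex and has divergent geodesic rays. Then the geodesic flow of $g$ is $C^2$-structurally stable from Ma\~n\'e's viewpoint if and only if it is Anosov.
\end{theorem}

Dimensions two and three are due to Rifford and Ruggiero \cite{RR}. Both \cite{RR} and \cite{PR} take the hyperbolicity of $\Lambda$ from Lazrag, Rifford and Ruggiero \cite{LRR}, whose main tool is a Franks' lemma proved by control theory. To show that $\Lambda$ is open, \cite{PR} then uses the generalized strip theorem of \cite{RR} and the continuity of the horospherical foliations, constructs foliated cross sections and a weak local product structure, proves contraction properties of the return maps, and applies Lefschetz theory. We know of no other proof in arbitrary dimension.

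We keep from \cite{PR} the plan of proving that $\Lambda$ is open by closing orbits up to bi-asymptoticity. The constructions just listed are replaced by one observation. Suppose that orbits starting closer and closer to a vector $\theta=(p,v)$ return to $\theta$, in the limit, through deck transformations $\tau_k$. Then
\[
d(x,\tau_kx)-d(p,\tau_kp)\longrightarrow b^{\theta}(x)+b^{-\theta}(x),
\]
where $b^{\pm\theta}$ are the Busemann functions. If $\theta$ lies over a hyperbolic set, the limit has a strict minimum at $p$ on a small transverse disk. So the displacement of $\tau_k$ has an interior minimum on that disk, and a closed geodesic passes through it.

We also prove the hyperbolicity of $\Lambda$ directly, by second variation. This part may be skipped by a reader who quotes it from the literature, as \cite{PR} does. The rest of the proof consists of \S\ref{asym}, formula \eqref{grad} and Sections \ref{iso}--\ref{end}.

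Several ingredients have a history. Displacement functions of manifolds without conjugate points were studied in \cite{CS,IK}, and Busemann functions in \cite{Es}. Closing lemmas near rank one vectors are classical in nonpositive curvature \cite{Ba,Eb96}; see \cite{LLW} for a version under a visibility assumption. Minimizing under a constraint that turns out to be inactive is a familiar device in Mather's theory \cite{Mat}. In Section \ref{hyp}, the idea of raising the curvature along a geodesic by a conformal change comes from Ruggiero \cite{Ru}, and that of detecting hyperbolicity through bounded Jacobi fields from Eberlein \cite{Eb73}.

Section \ref{prel} contains the geometric preliminaries. Section \ref{hyp} shows that $\Lambda$ is hyperbolic, and Section \ref{iso} that its geodesics are isolated in their bi-asymptotic classes. The closing argument is in Section \ref{clo}, and Theorem \ref{main} is deduced in Section \ref{end}.

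\section{Preliminaries}\label{prel}

Throughout, $(M,g)$ satisfies the geometric hypotheses of Theorem \ref{main}. We write $\tM$ for the Riemannian universal covering, $d$ for its distance and $\Gamma$ for the deck group. The geodesic flow on either unit tangent bundle $T_1M$, $T_1\tM$ is $\phi_t$, and $\Pi$ is the base point projection. For $\theta=(p,v)$ we put $-\theta=(p,-v)$ and $\gamma_\theta(t)=\Pi(\phi_t\theta)$. The closure of the set of periodic points is $\Lambda\subset T_1M$, and its preimage in $T_1\tM$ is $\tL$.

As there are no conjugate points, every exponential map of $\tM$ is a diffeomorphism. Thus all geodesics of $\tM$ minimize, and two points $x\neq y$ are joined by a unique segment $[x,y]$. Its initial unit vector $e(x,y)$ depends smoothly on $(x,y)$, and $\nabla_xd(x,y)=-e(x,y)$.

\subsection{Quasi-convexity, divergence and Busemann functions}\label{asym}

\emph{Quasi-convexity} means that there are $K,C>0$ such that the Hausdorff distance between any two segments satisfies
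\[
d_H([x,y],[x',y'])\leq K\max\{d(x,x'),d(y,y')\}+C .
\]
From the \emph{divergence of geodesic rays} we only need that the distance between two different rays with the same origin is unbounded.

Two vectors $\theta,\eta\in T_1\tM$ are \emph{asymptotic} if $d(\gamma_\theta(t),\gamma_\eta(t))$ is bounded for $t\geq0$, and \emph{bi-asymptotic} if it is bounded for $t\in\RR$. Both are equivalence relations. By divergence, asymptotic vectors with the same base point are equal. The next lemma is known in substance (compare \cite{RR}).

\begin{lemma}\label{limit}
For $\theta\in T_1\tM$ and $x\in\tM$ there is exactly one unit vector $V_\theta(x)$ at $x$ asymptotic to $\theta$. If $\theta_k\to\theta$, $x_k\to x$, $t_k\to+\infty$ and $d(y_k,\gamma_{\theta_k}(t_k))$ is bounded, then $e(x_k,y_k)\to V_\theta(x)$.
\end{lemma}

\begin{proof}
Let $a$ bound both $d(x_k,\gamma_{\theta_k}(0))$ and $d(y_k,\gamma_{\theta_k}(t_k))$, and put $R=Ka+C$. Let $\sigma_k$ parametrize $[x_k,y_k]$ by arc length. Each point $\sigma_k(t)$ is within $R$ of some $\gamma_{\theta_k}(s)$ with $s\geq0$. Both geodesics minimize, so $|t-s|\leq a+R$, and
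\[
d(\sigma_k(t),\gamma_{\theta_k}(t))\leq a+2R\qquad\text{for }0\leq t\leq d(x_k,y_k).
\]
Since $d(x_k,y_k)\to\infty$, every accumulation point of $e(x_k,y_k)$ is a vector at $x$ asymptotic to $\theta$. There is at most one such vector, so the sequence converges to it. The choice $\theta_k=\theta$, $x_k=x$, $y_k=\gamma_\theta(k)$ gives existence.
\end{proof}

Since the sequence $x_k\to x$ is arbitrary, $V_\theta$ is continuous and $e(\cdot,y_k)\to V_\theta$ uniformly on compact sets. In particular the Busemann function
\[
b^\theta(x)=\lim_{t\to+\infty}\big(d(x,\gamma_\theta(t))-t\big)
\]
is $C^1$, with gradient $-V_\theta$. Put
\[
B_\theta=b^\theta+b^{-\theta}.
\]
This function vanishes at $\Pi(\theta)$, and it is nonnegative by the triangle inequality. Its zeros are therefore critical points, where $V_\theta=-V_{-\theta}$. Hence
\begin{equation}\label{zero}
B_\theta(x)=0\quad\Longrightarrow\quad V_\theta(x)\text{ is bi-asymptotic to }\theta .
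\end{equation}

\subsection{Displacement functions and axes}

Let $\tau\in\Gamma\setminus\{1\}$. An \emph{axis} of $\tau$ is a geodesic $\gamma$ with $\tau\gamma(t)=\gamma(t+L)$ for some $L>0$ and all $t$. The closed geodesics in the free homotopy class of $\tau$ are the projections of its axes. The displacement function $d_\tau(x)=d(x,\tau x)$ is smooth, and
\begin{equation}\label{grad}
\nabla d_\tau(x)=-e(x,\tau x)-e(x,\tau^{-1}x).
\end{equation}
So $x$ is a critical point exactly when $[\tau^{-1}x,x]$ and its image $[x,\tau x]$ meet without a corner, that is, when $x$ lies on an axis. In that case $e(x,\tau x)\in\tL$.

The following fact holds on every closed manifold without conjugate points. It is used only in Section \ref{hyp}.

\begin{lemma}[{\cite{CS}, \cite[Lemma 2.2]{IK}}]\label{conn}
The union $A_\tau$ of the axes of $\tau$ is connected.
\end{lemma}

\section{Structural stability and hyperbolicity of the closure of the periodic orbits}\label{hyp}

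A compact invariant set is \emph{hyperbolic} if over it the tangent bundle of $T_1M$ is the direct sum of the flow direction and two invariant subbundles $E^s$, $E^u$, which are uniformly exponentially contracted in the future and in the past respectively. The flow is \emph{Anosov} if $T_1M$ is hyperbolic. Two flows are \emph{orbit equivalent} if a homeomorphism carries the oriented orbits of one onto those of the other.

\begin{definition}\label{stable}
The geodesic flow of $g$ is \emph{$C^2$-structurally stable from Ma\~n\'e's viewpoint} if, for some $\epsilon_0\in(0,1)$, it is orbit equivalent to the geodesic flow of $(1+f)g$ whenever $f\in C^\infty(M)$ and $\|f\|_{C^2}<\epsilon_0$.
\end{definition}

In this section we prove the statement that \cite{RR,PR} take from \cite{LRR}. Our argument relies on the absence of conjugate points, but not on quasi-convexity or divergence.

\begin{theorem}\label{hyperbolic}
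If the geodesic flow is $C^2$-structurally stable from Ma\~n\'e's viewpoint, then $\Lambda$ is hyperbolic.
\end{theorem}

Closed geodesics will be oriented and counted with multiplicity. One is \emph{nondegenerate} if it has no nonzero periodic normal Jacobi field.

\begin{lemma}\label{min}
Suppose that the geodesic flows of $g'$ and $g$ are orbit equivalent. Let $c$ be an even iterate of a closed geodesic common to both metrics. If $c$ is nondegenerate for $g'$, then it minimizes $g'$-length in its free homotopy class.
\end{lemma}

\begin{proof}
Call a closed orbit \emph{isolated} if it is an isolated fixed point of the corresponding iterate of its Poincar\'e map. The flow of $g$ has the following property:
\begin{quote}
an isolated closed orbit is freely homotopic, in the unit tangent bundle, to no other closed orbit.
\end{quote}
Indeed, lift the geodesic to an axis of $\tau$, where $\tau$ represents its class. By isolation and the continuity of $e(x,\tau x)$ and $d_\tau(x)$, this axis is open in $A_\tau$. It is also closed, so it equals $A_\tau$ by Lemma \ref{conn}. An orbit equivalence preserves free homotopy and conjugates the germs of Poincar\'e maps, so the flow of $g'$ has the same property.

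The curve $c$ is not contractible, being a closed geodesic of $g$. Let $c^*$ be a $g'$-shortest loop in its free homotopy class. Nondegenerate orbits are isolated, so $c=c^*$ will follow once we know that the velocity curves of $c$ and $c^*$ are freely homotopic in the unit tangent bundle.

For $n\geq3$ this holds because the fibers are simply connected. For $n=2$, let $\tau$ represent $c$. It is a square, hence preserves orientation, and both curves lift to loops of degree one in the annulus $\tM/\langle\tau\rangle$. The lift of $c$ is simple, since it is the quotient of an axis. The lift of $c^*$ is simple too. Otherwise we could cut it at its self-intersections into shorter simple loops, whose degrees lie in $\{0,\pm1\}$ and add up to one, and one of them would have degree one. Simple loops of degree one in an annulus are smoothly isotopic, and the isotopy gives the required homotopy.
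\end{proof}

For a normal vector field $J$ along a unit speed geodesic $\gamma$ of $g$, let
\[
I(J)=\int\big(|J'|^2-\langle R(J,\gamma')\gamma',J\rangle\big)\,dt
\]
be the index form, where $R$ is the curvature tensor.

\begin{lemma}\label{index}
Under the hypothesis of Theorem \ref{hyperbolic} there is $\kappa>0$ such that $I(J)\geq\kappa\int|J|^2dt$ for all $\theta\in\Lambda$ and all smooth compactly supported normal fields $J$ along $\gamma_\theta:\RR\to M$.
\end{lemma}

\begin{proof}
Writing $J$ in a parallel frame, we see that the inequality passes to limits in $\theta$. So let $\gamma=\gamma_\theta$ be periodic, with least period $\ell$. Choose a smooth $\ell$-periodic function $\chi\not\equiv0$, with values in $[0,1]$, that vanishes near $0$ and near the self-intersection times of $\gamma$. There are finitely many of these in each period.

Fix, independently of $\gamma$, a smooth compactly supported function $\beta$ on $\RR^{n-1}$ equal to $|y|^2$ near $0$. In Fermi coordinates $(t,y)$ along $\gamma$ put
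\[
u(t,y)=\chi(t)\,\delta^2\beta(y/\delta).
\]
For small $\delta$, the support lies in disjoint embedded tubes that meet $\gamma$ only along their cores, and $u$ extends by zero to $M$. As $\delta\to0$, all derivatives of $u$ of order at most two tend uniformly to zero, except the second derivatives in $y$, which are bounded by those of $\beta$. Fermi coordinates are orthonormal along $\gamma$. We can therefore choose $\delta$ so that $\|u\|_{C^2}\leq A$, with $A$ independent of $\gamma$ and $\chi$. Set $\kappa=\epsilon_0/A$.

For $0<s<\kappa$ the flow of $g_s=(1-su)g$ is orbit equivalent to that of $g$. Both $u$ and $du$ vanish along $\gamma$, so $\gamma$ is a geodesic of $g_s$. Since $\operatorname{Hess}u(J,J)=2\chi|J|^2$, its index form and its normal Jacobi equation for $g_s$ are
\[
I(J)-s\int\chi|J|^2dt\qquad\text{and}\qquad Y''+R(Y,\gamma')\gamma'+s\chi Y=0 .
\]
Take an even $m$ such that the support of $J$ lies in an open interval of length $m\ell$, and regard $J$ as a field along the $m$-th iterate $c$ of $\gamma$. Nonzero $m\ell$-periodic solutions $Y$ are nonzero in the separable space $L^2([0,m\ell],\chi\,dt)$. Those belonging to different values of $s$ are orthogonal there, by integration by parts. So $c$ is nondegenerate for $g_s$ for all but countably many $s$. For these $s$, Lemma \ref{min} gives $I(J)\geq s\int\chi|J|^2dt$. Now let $s\to\kappa$, and then let $\chi\to1$ almost everywhere.
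\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
We use the following classical criterion \cite{Se,CFS}. Consider a continuous linear flow on a vector bundle over a chain recurrent flow on a compact metric space. If no nonzero vector has a bounded orbit, then the bundle is the sum of two invariant subbundles, uniformly exponentially contracted in the future and in the past respectively.

The flow on $\Lambda$ is chain recurrent, as its periodic points are dense. Over $\Lambda$, the initial conditions $(Y(0),Y'(0))$ of normal Jacobi fields form an invariant complement to the flow direction, and $d\phi_t$ sends $(Y(0),Y'(0))$ to $(Y(t),Y'(t))$. So it suffices to show that a bounded normal Jacobi field $Y$ along $\gamma_\theta$, $\theta\in\Lambda$, is zero. For $\psi\in C_c^\infty(\RR)$, integration by parts and Lemma \ref{index} give
\[
\int(\psi')^2|Y|^2dt=I(\psi Y)\geq\kappa\int\psi^2|Y|^2dt .
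\]
As $Y$ is bounded, the inequality between the outer terms extends to all $\psi\in H^1(\RR)$. Taking $\psi(t)=e^{-a|t|}$ with $0<a<\sqrt\kappa$ yields $Y=0$.
\end{proof}

\section{Isolation of hyperbolic geodesics in their bi-asymptotic classes}\label{iso}

The next statement is the only consequence of hyperbolicity needed to show that $\Lambda$ is open. The comparison of stable manifolds with asymptotic vectors also appears in \cite[Lemma 3.2]{PR}.

\begin{proposition}\label{isolation}
Suppose that $\Lambda$ is hyperbolic. There is $r>0$ such that if $\theta\in\tL$, $\eta$ is bi-asymptotic to $\theta$ and $d(\Pi\theta,\Pi\eta)<r$, then $\eta$ lies on the orbit of $\theta$.
\end{proposition}

\begin{proof}
The stable manifold theorem \cite[Chapter 6]{FH} provides small local center stable and center unstable manifolds at the points of $\Lambda$. Lift them to $T_1\tM$. For each $\theta\in\tL$ we get embedded closed disks $W^{cs}(\theta)$, $W^{cu}(\theta)$, with $\theta$ as an interior point, such that:
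\begin{enumerate}
\item they depend continuously and $\Gamma$-equivariantly on $\theta$, and their dimensions add up to $2n$;
\item every $\xi\in W^{cs}(\theta)$ is asymptotic to $\theta$, and for every $\xi\in W^{cu}(\theta)$ the vector $-\xi$ is asymptotic to $-\theta$;
\item their intersection is an arc of the orbit of $\theta$.
\end{enumerate}
By (2), the two disks lie in the graphs of $V_\theta$ and $-V_{-\theta}$ respectively, so $\Pi$ is injective on each. By invariance of domain, each has dimension at most $n$, hence exactly $n$, and $\Pi$ maps its interior onto an open set.

The distance from $\Pi\theta$ to $\Pi(\partial W^{cs}(\theta)\cup\partial W^{cu}(\theta))$ is a positive, continuous, $\Gamma$-invariant function on $\tL$. Since $\Lambda$ is compact, it has a lower bound $r>0$. The projection of either disk meets the open ball of radius $r$ about $\Pi\theta$ in a nonempty set that is both open and closed in the ball. So both projections contain the ball.

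If $\eta$ is as in the statement and $x=\Pi\eta$, it follows that $\eta=V_\theta(x)\in W^{cs}(\theta)$ and $\eta=-V_{-\theta}(x)\in W^{cu}(\theta)$. Now apply (3).
\end{proof}

\section{Periodic orbits near an isolated geodesic}\label{clo}

This section proves the following closing theorem, which assumes neither stability nor hyperbolicity.

\begin{theorem}\label{closing}
Let $\theta=(p,v)\in T_1\tM$ and $\rho>0$, and consider the embedded disk
\[
D=\{\exp_pw:\ w\perp v,\ |w|\leq\rho\}.
\]
Suppose that every vector based in $D$ and bi-asymptotic to $\theta$ lies on the orbit of $\theta$. Then every $\eta$ sufficiently close to $\theta$ is bi-asymptotic to a vector of $\tL$ based in $D$.
\end{theorem}

\subsection{Limits of displacement functions}

\begin{definition}
A sequence $\tau_k\in\Gamma\setminus\{1\}$ is a \emph{return sequence} for $\theta\in T_1\tM$ if there are $\theta_k\to\theta$ and $t_k\to+\infty$ such that $\tau_k^{-1}\phi_{t_k}\theta_k\to\theta$.
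\end{definition}

The Liouville measure on $T_1M$ is finite, invariant and of full support. So every vector has a return sequence, by Poincar\'e recurrence. The condition $\tau_k\neq1$ is automatic for large $k$, because geodesics of $\tM$ minimize.

\begin{lemma}\label{conv}
Let $(\tau_k)$ be a return sequence for any $\theta=(p,v)\in T_1\tM$. If $x_k\to x$, then
\[
e(x_k,\tau_kx_k)\to V_\theta(x),\qquad e(x_k,\tau_k^{-1}x_k)\to V_{-\theta}(x).
\]
Moreover, $d_{\tau_k}-d_{\tau_k}(p)\to B_\theta$ uniformly on compact sets.
\end{lemma}

\begin{proof}
Put $\eta_k=\tau_k^{-1}\phi_{t_k}\theta_k$. The points
\[
\gamma_{\theta_k}(t_k)=\tau_k\Pi(\eta_k)\qquad\text{and}\qquad\gamma_{-\eta_k}(t_k)=\tau_k^{-1}\Pi(\theta_k)
\]
stay at bounded distance from $\tau_kx_k$ and $\tau_k^{-1}x_k$ respectively. The two limits follow from Lemma \ref{limit}, applied to $\theta_k\to\theta$ and to $-\eta_k\to-\theta$. By \eqref{grad}, they imply that $\nabla d_{\tau_k}\to-V_\theta-V_{-\theta}=\nabla B_\theta$ uniformly on compact sets. Integrating along segments from $p$, where $B_\theta$ vanishes, gives the last assertion.
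\end{proof}

\subsection{Minimizing the displacement on a disk}

\begin{lemma}\label{axis}
Let $\theta$ and $D$ be as in Theorem \ref{closing}, and let $(\tau_k)$ be a return sequence for $\theta$. Then, for all large $k$, some axis of $\tau_k$ meets $D$.
\end{lemma}

\begin{proof}
The geodesic $\gamma_\theta$ meets $D$ only at $p$, since $\exp_p$ is injective. So the hypothesis and \eqref{zero} give $B_\theta>0$ on $D\setminus\{p\}$.

Let $x_k$ minimize $d_{\tau_k}$ on $D$. Since $d_{\tau_k}(x_k)\leq d_{\tau_k}(p)$, Lemma \ref{conv} shows that $B_\theta\leq0$ at every accumulation point of $(x_k)$. Hence $x_k\to p$, and $x_k$ is an interior point of $D$ for large $k$. Put
\[
a_k=e(x_k,\tau_kx_k),\qquad a_k'=-e(x_k,\tau_k^{-1}x_k).
\]
By \eqref{grad}, $a_k'-a_k=\nabla d_{\tau_k}(x_k)$, and this vector is normal to $D$. Thus the unit vectors $a_k$, $a_k'$ have the same component tangent to $D$, and their normal components agree up to sign. By Lemma \ref{conv}, both converge to $\theta$, which is normal to $D$. So the signs agree for large $k$. Then $\nabla d_{\tau_k}(x_k)=0$, and $x_k$ lies on an axis of $\tau_k$.
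\end{proof}

\begin{proof}[Proof of Theorem \ref{closing}]
There are an open neighborhood $U$ of $\theta$ and $T>0$ with this property: if $\tau\neq1$ and $\phi_t(U)\cap\tau U\neq\emptyset$ for some $t\geq T$, then some axis of $\tau$ meets $D$. Otherwise, taking $T=k$ and $U$ the ball of radius $1/k$, we would get a return sequence for $\theta$ that contradicts Lemma \ref{axis}.

Let $\eta\in U$, and let $(\tau_k)$ be a return sequence for $\eta$. For large $k$, some axis of $\tau_k$ contains a point $x_k\in D$. Therefore
\[
e(x_k,\tau_kx_k)=-e(x_k,\tau_k^{-1}x_k)\in\tL .
\]
Pass to a subsequence with $x_k\to x\in D$. Since $\tL$ is closed, Lemma \ref{conv} applied to $\eta$ gives
\[
V_\eta(x)=-V_{-\eta}(x)\in\tL .
\]
This vector is based in $D$ and bi-asymptotic to $\eta$.
\end{proof}

\section{Proof of the main theorem}\label{end}

Suppose that the geodesic flow is $C^2$-structurally stable from Ma\~n\'e's viewpoint. By Theorem \ref{hyperbolic}, $\Lambda$ is hyperbolic. It is also nonempty: $M$ is compact and $\tM$ is not, so there is a nontrivial free homotopy class, and a shortest loop in it is a closed geodesic.

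Let $r$ be given by Proposition \ref{isolation}, and let $\theta\in\tL$. By that proposition, Theorem \ref{closing} applies with $\rho=r/2$. So every $\eta$ close enough to $\theta$ is bi-asymptotic to some $\xi\in\tL$ with
\[
d(\Pi\xi,\Pi\eta)\leq r/2+d(\Pi\theta,\Pi\eta)<r .
\]
Proposition \ref{isolation}, now applied at $\xi$, puts $\eta$ on the orbit of $\xi$. Hence $\eta\in\tL$. Thus $\Lambda$ is open, closed and nonempty in the connected manifold $T_1M$. It follows that $\Lambda=T_1M$, and the flow is Anosov.

Conversely, suppose that the flow of $g$ is Anosov, and let $g'$ be any metric $C^2$-close to $g$. After identifying the unit tangent bundles by rescaling vectors, the two geodesic vector fields are $C^1$-close. Anosov flows on closed manifolds are $C^1$-structurally stable \cite{An}, so the two flows are orbit equivalent. This applies in particular to $g'=(1+f)g$ with $\|f\|_{C^2}$ small, and Theorem \ref{main} is proved. \qed

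\end{document}
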